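# Figures of merit for a stochastic gravitational-wave background measurement by LISA: Arbitrary on-board noise correlations and the flexing of the arms

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Laser Interferometer Space Antenna (LISA) must distinguish a stochastic gravitational-wave background (SGWB) from noise that may be correlated within each spacecraft. Existing limits either model these correlations or exclude them. We derive a figure of merit that holds for every stationary on-board noise, with arbitrary spectra and cross spectra. A rigid constellation has no such limit, because this noise can reproduce any SGWB exactly. The orbital flexing of the arms breaks the degeneracy. Weighting the power in each Michelson channel by the length variation of the opposite arm cancels the noise apart from two small terms, which can be bounded from the data. For the two orbits that we study, the variance of this estimator reaches the Cramér–Rao bound at leading order. With four years of data and 1% flexing, the largest allowed for LISA, a flat SGWB is measured to 20% between 1 and 5 mHz if $\Omega_{GW}\ge4.1\times10^{-11}$. The limit is $2.7\times10^{-11}$ on an orbit where the triangle pulsates at fixed shape. Both values are an order of magnitude below what a null channel can establish in this band, even for uncorrelated noise.

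## I. Introduction

LISA will search for a SGWB with three time delay interferometry (TDI) channels that share the same test masses and optical benches. The search therefore depends on what is assumed about the noise. Boileau, Christensen and Meyer [1] transferred the correlations seen in LISA Pathfinder to LISA and defined a figure of merit, the smallest amplitude that can be measured to 20%. It rose from $1.4\times10^{-12}$ to $1.8\times10^{-12}$, which they presented as a worst case. Their fit describes the noise by two amplitudes of known spectral shape. Wu and Tang [2] have since shown that correlations between adjacent test masses bias such a fit. For two model cross spectra, they remove the bias by including the correct model.

Other studies relax the noise model by allowing unequal amplitudes [3,4] or flexible spectra [5–8]. These retain a signal template or constraints on the noise. Muratore, Gair and Speri [6] find that uncertain noise spectra cost one to two orders of magnitude in sensitivity. The closest result that is free of both signal and noise templates is that of Muratore *et al.* [9], who bound the noise with a null channel, following Refs. [10,11]. Their bound requires uncorrelated noises, and they point out that the null channel is blind to some common-mode disturbances.

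Modulation is another way to recognize a stochastic signal, as in the Dicke radiometer [12]. Finn and Lazzarini [13] proposed it for a pair of ground-based detectors. For LISA it has been applied to the Galactic foreground [14] and to the kinematic dipole, whose detection requires $h^2\Omega_{GW}\gtrsim5\times10^{-8}$ [15]. Time-dependent arm lengths have been included in template fits [2,16]. We know of no study that uses their variation to dispense with the noise model.

Here we show that this can be done. The displacement caused by a gravitational wave depends on the size and shape of the triangle, while the displacement noise hardly does. We use this difference to obtain a worst-case figure of merit over all stationary on-board noises. The results are analytic, and the quoted numbers are evaluations of the formulas below.

In Sec. II we examine a rigid constellation. Section III adds the flexing to the noise model. Section IV gives the estimator, its bias and variance, the matching lower bound, and the figure of merit. Time-dependent noise and the Galactic foreground are discussed in Sec. V, and we conclude in Sec. VI.

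## II. Correlated noise on a rigid constellation: worst case

### A. LISA noise model

We set the speed of light to one. Let $L_k$ be the length of the arm that joins spacecraft $i$ and $j$, opposite spacecraft $k$, and write
$$u_k=2\pi fL_k,\qquad s_k=\sin u_k,\qquad c_k=\cos u_k,\qquad z_{ij}=e^{-\mathrm iu_k}.$$
The nominal length is $L=2.5\times10^9$ m, and $u=2\pi fL=f/(19.09\ \mathrm{mHz})$. We assume $0<u_k<2\pi/3$.

As usual [2,15], the data are divided into $K$ segments in which the arms are treated as fixed. Fourier coefficients in different segments and frequency bins are taken to be independent complex Gaussian variables. They are normalized so that $\langle|x|^2\rangle$ is the one-sided power spectral density (PSD).

The link received on spacecraft $i$ from spacecraft $j$ measures the displacement [4]
$$\eta_{ij}=z_{ij}p_j-p_i+g_{ij}+z_{ij}g_{ji}+o_{ij}+\eta_{ij}^{GW},\tag{1}$$
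where $p$, $g$ and $o$ are the laser, test-mass and optical metrology noises. We make two assumptions about the noise:

1. The four noises $(g_{ij},g_{ik},o_{ij},o_{ik})$ of each spacecraft have the same $4\times4$ spectral matrix in every segment.
2. Noises on different spacecraft are uncorrelated with one another and with the SGWB.

We call this *stationary on-board noise*. The three matrices are otherwise arbitrary, and no smoothness in frequency is required.

Define $m_{ij}=g_{ij}+o_{ij}/2$. Since $1-z_{ij}^2=2\mathrm iz_{ij}s_k$, Eq. (1) gives
$$P_{ij}\equiv\mathrm i\,\frac{\eta_{ij}+z_{ij}\eta_{ji}}{1-z_{ij}^2}=-\mathrm ip_i+\frac{c_km_{ij}+m_{ji}}{s_k}+\frac{\mathrm i}{2}o_{ij}+P_{ij}^{GW}.\tag{2}$$
The combination $y_1=P_{12}-P_{13}$ is free of laser noise:
$$y_1=\frac{c_3m_{12}+m_{21}}{s_3}-\frac{c_2m_{13}+m_{31}}{s_2}+w_1+y_1^{GW},\qquad w_1=\frac{\mathrm i}{2}(o_{12}-o_{13}).\tag{3}$$
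Up to a known factor, $y_1$ is the Michelson channel $X$. Cyclic permutations define $y_2$ and $y_3$. The noise of spacecraft 1 contributes
$$(y_1,y_2,y_3)=\left(\frac{c_3m_{12}}{s_3}-\frac{c_2m_{13}}{s_2}+w_1,\ -\frac{m_{12}}{s_3},\ \frac{m_{13}}{s_2}\right).\tag{4}$$

To forecast the errors we use the nominal noise of Refs. [1,17]. It consists of uncorrelated test-mass and metrology noises with PSDs
$$S_g=\frac{L^2N_{acc}}{(2\pi f)^4}\left[1+\left(\frac{0.4\ \mathrm{mHz}}{f}\right)^2\right],\qquad S_o=L^2N_{pos},\tag{5}$$
where $N_{acc}=1.44\times10^{-48}\ \mathrm{s^{-4}\,Hz^{-1}}$ and $N_{pos}=3.6\times10^{-41}\ \mathrm{Hz^{-1}}$. Our estimator will not use these spectra.

### B. Response to the SGWB

Consider a plane wave with strain $\mathsf h$ and wave vector $\mathbf k$. Let $\mathbf n$ be the unit vector from spacecraft $i$, at $\mathbf r_i$, to spacecraft $j$. Adding the two one-way path integrals in Eq. (2) gives
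$$\begin{aligned}P_{ij}^{GW}&=\frac{\mathbf n\cdot\mathsf h\cdot\mathbf n}{2s_k}\int_0^{L_k}\cos[2\pi f(L_k-\sigma)]\,e^{-\mathrm i\mathbf k\cdot(\mathbf r_i+\sigma\mathbf n)}\,d\sigma\\&=\frac{\mathbf n\cdot\mathsf h\cdot\mathbf n}{4\pi f}\,e^{-\mathrm i\mathbf k\cdot(\mathbf r_i+\mathbf r_j)/2}\,[1+O(u^2)].\end{aligned}\tag{6}$$
The leading term is symmetric in $i$ and $j$. The signal in $y_1+y_2+y_3$, which is the null channel for equal arms, is therefore only $O(uLh)$.

We take an isotropic, unpolarized SGWB with $\Omega_{GW}=2\pi^2f^3S_h/(3H_0^2)$ [18]. For a symmetric traceless tensor $\mathsf D$, isotropy gives $\langle|\mathsf D\!:\!\mathsf h|^2\rangle=\frac25(\mathsf D\!:\!\mathsf D)S_h$.

Our observables are the normalized powers
$$V_1=s_2s_3|y_1|^2\tag{7}$$
and their permutations. The SGWB contributes $G_iS_h$ to $\langle V_i\rangle$, where $G_i$ is the exact sky average that follows from the first line of Eq. (6). Terms linear in $u$ are odd in $\mathbf k$ and average to zero, so
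$$G_1=\tfrac15L_2L_3\sin^2\psi_1\,[1+O(u^2)],\tag{8}$$
with $\psi_1$ the opening angle at spacecraft 1. For equal arms this is $G=3L^2/20$ at leading order.

At the same order the nominal noise contributes $4S_g+S_o$ to $\langle V_i\rangle$. Dividing by $G$ and taking $H_0=2.2\times10^{-18}\ \mathrm s^{-1}$, the equivalent energy density is $\Omega_n=\Omega_{acc}+\Omega_{pos}$, with
$$\Omega_{acc}=10^{-11}\left(\frac{3.349}{\nu}+\frac{0.536}{\nu^3}\right),\qquad\Omega_{pos}=3.263\times10^{-13}\,\nu^3,\qquad\nu=\frac{f}{1\ \mathrm{mHz}}.\tag{9}$$

### C. Noise that reproduces the SGWB

The map $(m_{12},m_{13},w_1)\mapsto(y_1,y_2,y_3)$ in Eq. (4) is invertible. Hence the noise of one spacecraft can generate any $3\times3$ spectral matrix. On a rigid triangle, the data from any SGWB have exactly the same distribution as the data from some on-board noise alone. No method can then establish $\Omega_{GW}>0$, whatever the observing time.

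A simple noise is enough to do this approximately. For equal arms, a common-mode disturbance $g_{12}=g_{13}=g$ gives $y=(0,-1,1)\,g/\sin u$. Independent disturbances of this kind on the three spacecraft, each with PSD $GS_h/2$, reproduce the SGWB at leading order in $u$. For $\Omega_{GW}=1.8\times10^{-12}$, this PSD is only 9% of $S_g$ at 1 mHz and 32% at 3 mHz.

Reference [1] also represents a thermal disturbance on one spacecraft as an offset in the $T$ channel alone. By Eq. (4), any test-mass noise on spacecraft 1 satisfies $y_1+(y_2+y_3)\cos u=0$. It therefore cannot be confined to $T$ in our frequency range.

### D. Limit of the null channel

A rigid constellation is limited even if the noises are known to be uncorrelated. For equal arms, the nominal spectral matrix of $y$ has eigenvalues $N_A=N_E$ and $N_T$, where
$$\begin{aligned}4\sin^2\!u\;N_A&=8(1+\cos u+\cos^2u)S_g+(4+2\cos u)S_o,\\4\sin^2\!u\;N_T&=8(1-\cos u)^2S_g+4(1-\cos u)S_o.\end{aligned}\tag{10}$$
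Lower $S_o$ by an amount $\delta\le S_o$ and raise $S_g$ by $\delta/[2(1-\cos u)]$. The second line is unchanged, while the first increases by
$$\frac{6\cos u\,(1+\cos u)}{1-\cos u}\,\delta\simeq\frac{24\,\delta}{u^2}.$$
A SGWB increases the first line by $6GS_h$. Its contribution to the second is of relative order $u^6$ [15,17] and is absorbed by a negligible change of $S_o$. Thus every background with
$$\Omega_{GW}\lesssim\frac{4\,\Omega_{pos}}{u^2}=4.8\times10^{-10}\,\nu\tag{11}$$
is indistinguishable from uncorrelated noise of unknown spectrum. This is the limitation identified in Ref. [9], evaluated for the noise of Eq. (5).

## III. Addition of arm flexing to the LISA noise model

### A. Flexing of the constellation

Write $L_a=L(1+\epsilon_a)$ and $\epsilon_0=(\epsilon_1+\epsilon_2+\epsilon_3)/3$. To first order, the law of cosines gives $\delta\psi_a=\sqrt3(\epsilon_a-\epsilon_0)$. Equation (8) then becomes
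$$G_a\simeq G\,(1+\epsilon_a+\epsilon_0).\tag{12}$$

We construct two reference orbits from the Clohessy–Wiltshire equations [19,20]. In radial, along-track and normal coordinates, these admit the arm vectors
$$\boldsymbol\ell_a=(\mathrm{Re}\,\alpha_a,\,-2\,\mathrm{Im}\,\alpha_a,\,\mathrm{Re}\,\beta_a),$$
where $\alpha_a$ and $\beta_a$ are proportional to $e^{\mathrm i\phi}$ and $\phi=2\pi t/(1\ \mathrm{yr})$. Their lengths satisfy
$$|\boldsymbol\ell_a|^2=\tfrac12\left(5|\alpha_a|^2+|\beta_a|^2\right)+\tfrac12\mathrm{Re}\left(\beta_a^2-3\alpha_a^2\right).$$
With $\theta_a=\phi+2\pi a/3$, choose
$$\alpha_a=\tfrac12L(1-\gamma_a)e^{\mathrm i\theta_a},\qquad\beta_a=\tfrac{\sqrt3}{2}L\left(1+\tfrac53\gamma_a\right)e^{\mathrm i\theta_a}.$$
Then $\epsilon_a=\mathrm{Re}(\gamma_ae^{2\mathrm i\theta_a})+O(\gamma^2)$. The triangle closes if $\sum_a\gamma_ae^{\mathrm i\theta_a}=0$, which holds for $\gamma_a=\epsilon$ and for $\gamma_a=\epsilon e^{2\pi\mathrm ia/3}$. These choices give
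$$\text{shear:}\quad\epsilon_a=\epsilon\cos2\theta_a,\qquad\qquad\text{pulsation:}\quad\epsilon_a=\epsilon\cos2\phi.\tag{13}$$
Both are free-fall motions to first order, and we adopt Eq. (13) as their definition. The shear has the form produced by changing the tilt of the constellation [19]. In the pulsation the opening angles stay at $60^\circ$.

For $\epsilon=0.01$ the arm-length rate reaches 10 m/s, and the shear changes the angles by $\pm1.0^\circ$. These are the design limits of the ESA trajectories [20]. Deformations of about 0.005–0.009 are quoted for those trajectories [6], although they are not pure modes.

### B. Dependence of the noise on the arm lengths

Let $M_{ij}=\langle|m_{ij}|^2\rangle$ and $t_1=m_{12}-m_{13}$. We also write
$$S_{t,1}=\langle|t_1|^2\rangle,\qquad S_{w,1}=\langle|w_1|^2\rangle,\qquad S_{tw,1}=\langle t_1w_1^*\rangle.$$
From Eq. (3), the noise contribution to $\langle V_1\rangle$ is exactly
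$$\begin{aligned}n_1={}&\frac{s_2}{s_3}(M_{12}+M_{21})+\frac{s_3}{s_2}(M_{13}+M_{31})+s_2s_3(S_{w,1}-M_{12}-M_{13})\\&-2c_2c_3\,\mathrm{Re}\langle m_{12}m_{13}^*\rangle+2s_2c_3\,\mathrm{Re}\langle m_{12}w_1^*\rangle-2c_2s_3\,\mathrm{Re}\langle m_{13}w_1^*\rangle.\end{aligned}\tag{14}$$
Set $\Sigma_1=u_2+u_3$ and $\Delta_1=u_2-u_3$. Converting the products of sines and cosines into sums gives
$$n_1=F_1+\tfrac12(S_{t,1}-S_{w,1})\cos\Sigma_1+\mathrm{Re}\,S_{tw,1}\,\sin\Sigma_1.\tag{15}$$
Here $F_1$ is a linear combination, with time-independent coefficients, of the four known functions
$$\mathcal F_1=\left\{\cos\Delta_1,\ \sin\Delta_1,\ s_2/s_3,\ s_3/s_2\right\}.\tag{16}$$

At each frequency, the unknown noise thus enters the time dependence of $\langle V_1\rangle$ through only six numbers. The common-mode noise of Sec. II C enters only through $F_1$.

### C. A bound on the noise from the data

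The last two terms of Eq. (15) are controlled by the observable
$$Q=\sum_i|y_i|^2+2\,\mathrm{Re}\left(c_3y_1y_2^*+c_1y_2y_3^*+c_2y_3y_1^*\right).\tag{17}$$
The $u_k$ obey the triangle inequalities and sum to less than $2\pi$, so they are the sides of a spherical triangle. Let its vertices be the unit vectors $\mathbf e_i$ and its angles be $\Theta_i$. Since $\mathbf e_i\cdot\mathbf e_j=c_k$, we have $Q=|\sum_iy_i\mathbf e_i|^2$.

By Eq. (4), spacecraft 1 contributes to $\sum_iy_i\mathbf e_i$ the vector
$$w_1\mathbf e_1-m_{12}\,\frac{\mathbf e_2-c_3\mathbf e_1}{s_3}+m_{13}\,\frac{\mathbf e_3-c_2\mathbf e_1}{s_2}.$$
The two fractions are unit vectors orthogonal to $\mathbf e_1$, and the angle between them is $\Theta_1$. The squared norm of this contribution is therefore
$$|w_1|^2+\cos^2\frac{\Theta_1}{2}\,|t_1|^2+\sin^2\frac{\Theta_1}{2}\,|m_{12}+m_{13}|^2.\tag{18}$$

The three spacecraft and the SGWB are mutually uncorrelated, and each adds a non-negative amount to $\langle Q\rangle$. Denoting the average over segments by a bar, we obtain
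$$\sum_i(S_{t,i}+S_{w,i})\le\frac{\langle\overline Q\rangle}{\chi},\qquad\chi=\min\cos^2\frac{\Theta_i}{2}.\tag{19}$$
The minimum is over vertices and segments, and $\chi=3/4+O(u^2,\epsilon)$. For the nominal noise, Eqs. (6) and (18) give at leading order
$$\langle\overline Q\rangle=6S_g+3S_o+\tfrac32GS_h.\tag{20}$$

## IV. Separation of the SGWB in the context of a flexing constellation

### A. The estimator and its bias

At each frequency, choose real weights $W_i(t)$ such that $\overline{W_iF}=0$ for every $F\in\mathcal F_i$. Provided that $D\neq0$, define
$$\hat S_h=\frac1D\sum_i\overline{W_iV_i},\qquad D=\sum_i\overline{W_iG_i}.\tag{21}$$
This is a quadratic estimator of a variance component, in the sense of Rao [21]. The weights depend only on the measured arm lengths.

Let $Z_i=\overline{W_ie^{\mathrm i\Sigma_i}}$. The weights remove $F_i$ from Eq. (15), so the bias $b=\langle\hat S_h\rangle-S_h$ is exactly
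$$b=\frac1D\sum_i\left[\tfrac12(S_{t,i}-S_{w,i})\,\mathrm{Re}\,Z_i+\mathrm{Re}\,S_{tw,i}\,\mathrm{Im}\,Z_i\right].\tag{22}$$
The Cauchy–Schwarz inequality gives $|S_{tw}|^2\le S_tS_w$, and hence
$$\tfrac14(S_t-S_w)^2+(\mathrm{Re}\,S_{tw})^2\le\tfrac14(S_t+S_w)^2.$$
Each bracket in Eq. (22) is therefore at most $|Z_i|(S_{t,i}+S_{w,i})/2$ in magnitude. With Eq. (19), this proves our central result:
$$\left|\langle\hat S_h\rangle-S_h\right|\le\frac{\max_i|Z_i|}{2\chi|D|}\,\langle\overline Q\rangle.\tag{23}$$
**Equation (23) holds for every stationary on-board noise and every history of the arm lengths, without any expansion in $u$ or $\epsilon$.** Its right-hand side contains only the geometry and a measured power. It can therefore supply a systematic error bar with no prior knowledge of the noise.

The bound is smaller if test-mass noise is uncorrelated with metrology noise. The two test masses may still be arbitrarily correlated with each other, and so may the two optical readouts. This case includes the correlations of Refs. [1,2]. Here
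$$\mathrm{Re}\,S_{tw,1}=0,\qquad S_{t,1}-S_{w,1}=\langle|g_{12}-g_{13}|^2\rangle.$$
All metrology noise and all common-mode test-mass noise then cancel exactly, and $|Z_i|$ in Eq. (23) can be replaced by $|\mathrm{Re}\,Z_i|$.

On some orbits one can also impose $Z_i=0$ with $D\ne0$, which removes the bias entirely. For example, if the same pair $(L_2,L_3)$ recurs with different $L_1$, the noise in $V_1$ is unchanged while $G_1$ varies. We do not rely on this below.

### B. Weights and variance

We take $W_i$ to be $\epsilon_i$, the variation of the arm opposite spacecraft $i$, minus its least-squares projection on $\mathcal F_i$. We first show that on both reference orbits, observed for a whole number of years,
$$W_i=\epsilon_i+O(\epsilon^2).\tag{24}$$
For the pulsation, $\Delta_i=0$. The functions in $\mathcal F_i$ are then constant, and $W_i=\epsilon_i$ exactly.

For the shear we use the identities
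$$\frac{s_2}{s_3}+\frac{s_3}{s_2}=2\cos\Delta_1+\frac{\sin^2\Delta_1}{s_2s_3},\qquad\frac{s_2}{s_3}-\frac{s_3}{s_2}=(\cot u_2+\cot u_3)\sin\Delta_1.$$
They show that $\mathcal F_1$ has the same span as
$$\cos\Delta_1,\quad\sin\Delta_1,\quad\frac{\sin^2\Delta_1}{s_2s_3},\quad(\cot u_2+\cot u_3-2\cot u)\sin\Delta_1.$$
With $x=2\theta_1$, we have $\Delta_1=\sqrt3\,u\epsilon\sin x$ and $\epsilon_2+\epsilon_3=-\epsilon\cos x$. After rescaling, the four functions equal $1$, $\sin x$, $\sin^2x$ and $\sin x\cos x$, up to $O(\epsilon)$. These are linearly independent and orthogonal to $\epsilon_1=\epsilon\cos x$, which proves Eq. (24).

Define the effective flexing amplitude by
$$\epsilon_{\rm eff}^2=\overline{4\epsilon_0^2+\tfrac23\textstyle\sum_i(\epsilon_i-\epsilon_0)^2}.\tag{25}$$
It equals $\epsilon^2$ for the shear and $2\epsilon^2$ for the pulsation. The following expressions have relative corrections $O(u^2,\epsilon)$. From Eq. (12),
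$$D=G\sum_i\overline{\epsilon_i(\epsilon_i+\epsilon_0)}=\tfrac32G\epsilon_{\rm eff}^2.$$

Suppose that the noise, whatever its on-board origin, gives the nominal spectral matrix on the equilateral triangle. Then $\langle V_i\rangle=GS_{tot}$, with $S_{tot}=S_h+(4S_g+S_o)/G$, and different channels have correlation coefficient $-1/2$. For Gaussian data it follows that $\mathrm{Var}\,V_i=G^2S_{tot}^2$ and $\mathrm{Cov}(V_i,V_j)=G^2S_{tot}^2/4$. Therefore
$$\mathrm{Var}\,\hat S_h=\frac{G^2S_{tot}^2}{KD^2}\;\overline{\tfrac34\textstyle\sum_i\epsilon_i^2+\tfrac14\left(\sum_i\epsilon_i\right)^2}=\frac{S_{tot}^2}{2K\epsilon_{\rm eff}^2}.\tag{26}$$
The standard deviation is $1/\epsilon_{\rm eff}$ times that of an analysis of $A$ and $E$ with perfectly known noise.

For the bias, expanding the exponential gives $Z_1\simeq\mathrm iue^{2\mathrm iu}\,\overline{\epsilon_1(\epsilon_2+\epsilon_3)}$. On both orbits this yields
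$$\frac{|Z_i|}{D}=\frac{u}{3G},\qquad\frac{|\mathrm{Re}\,Z_i|}{D}=\frac{2u^2}{3G}.$$
Equation (23) becomes
$$|b|\le\frac{\langle\overline Q\rangle}{G}\times\begin{cases}2u/9&\text{for any on-board noise,}\\4u^2/9&\text{without test-mass–metrology correlation.}\end{cases}\tag{27}$$
The bias is not amplified by $1/\epsilon$.

### C. Cramér–Rao bound

We now show that the factor $1/\epsilon_{\rm eff}$ is unavoidable. Start from the nominal noise plus a SGWB, on any orbit with small $\epsilon_a$. Increase $S_h$ by $\tau$. At the same time, reduce the common-mode test-mass PSD of each spacecraft by $\tau q_g$, and the six metrology PSDs by $\tau q_o$.

Choose $q_o$ to keep the $T$ eigenvalue of the equilateral triangle fixed. Then choose $q_g$, which does not affect $T$, to keep the $A$ and $E$ eigenvalue fixed. The noise matrices remain positive for small $\tau$. As $u\to0$, Secs. II B and II C give $q_o\to0$ and $q_g\to G/2$.

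The Fisher information for $\tau$ is
$$I=K\,\overline{\mathrm{tr}\left[(C^{-1}\partial_\tau C)^2\right]},$$
where $C$ is the covariance of the three channels. We evaluate it in the variables $(uy_1,\,uy_2,\,y_1+y_2+y_3)$, at fixed ratios of $S_g$, $S_o$ and $GS_h$. In these variables $C$ is analytic in $(u,\epsilon_a)$ and invertible at the origin. By construction, $\partial_\tau C$ vanishes when all $\epsilon_a=0$. Thus $I$ is quadratic in the $\epsilon_a$ at leading order, with coefficients that differ by $O(u)$ from their values at $u=0$.

At $u=0$ the third variable reduces to $\sum_iw_i$, whose variance is independent of $\tau$. It contains only the differences $o_{ij}-o_{ji}$, whereas the first two variables contain only the sums, so it is uncorrelated with them. The remaining $2\times2$ block is real and is determined by the three powers $\langle V_i\rangle$. Equations (12) and (14) give their fractional derivatives:
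$$d_i\equiv\partial_\tau\ln\langle V_i\rangle=\frac{G_i-2q_g}{GS_{tot}}+O(\epsilon^2)=\frac{\epsilon_i+\epsilon_0}{S_{tot}}+O(\epsilon^2).$$

After whitening, the three channels are projections on unit vectors $\mathbf v_i$ separated by $120^\circ$. The whitened derivative $\mathsf M$ of the block satisfies $\mathbf v_i\cdot\mathsf M\mathbf v_i=d_i$. Separating its trace from its traceless part gives
$$\mathrm{tr}\,\mathsf M^2=2d_0^2+\tfrac43\sum_i(d_i-d_0)^2,$$
where $d_0$ is the mean of the $d_i$. Hence
$$I=\frac{2K\epsilon_{\rm eff}^2}{S_{tot}^2}\,[1+O(u,\epsilon)].\tag{28}$$

Any estimator whose mean increases by $\tau$ along this family has variance at least $1/I$. Our estimator has this property, because the family leaves Eq. (22) unchanged. Comparison with Eq. (26) shows that it attains the bound at leading order on both reference orbits. No estimator in this class, quadratic or otherwise, can do better at that order.

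### D. Figure of merit

We convert $\hat S_h$ to $\hat\Omega_{GW}$ and average it uniformly from 1 to 5 mHz, a bandwidth $B=4$ mHz in which $u^2<0.07$. This estimates the band average of $\Omega_{GW}(f)$ without a signal template. The number of bins times $K$ is $T_{obs}B$. For a flat spectrum $\Omega_0$, Eq. (26) gives
$$\sigma^2=\frac{1}{\Lambda B}\int(\Omega_0+\Omega_n)^2\,df,\qquad\Lambda=2T_{obs}B\,\epsilon_{\rm eff}^2.\tag{29}$$
By Eqs. (20) and (27), the bias is at most the band average of $\frac32\Omega_{acc}+3\Omega_{pos}+\frac32\Omega_0$ weighted by $2u/9$ or by $4u^2/9$.

We keep the 20% criterion of Ref. [1], but apply it to the total error, including the largest possible bias. Write $\Omega_0=\xi\times10^{-11}$. Integrating the powers of $\nu$ in Eq. (9), the criterion becomes
$$\frac{\xi^2+5.37\,\xi+7.82}{\Lambda}+(b_0+b_1\xi)^2\le(0.2\,\xi)^2.\tag{30}$$
For any on-board noise, $(b_0,b_1)=(0.238,\,0.0524)$. Without test-mass–metrology correlation, $(b_0,b_1)=(0.0965,\,0.0189)$. The resulting limits are given in Table I.

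| Orbit | $\epsilon$ | $T_{obs}$ (yr) | $\Lambda$ | Any on-board noise | No test-mass–metrology correlation |
|---|---|---|---|---|---|
| Rigid | 0 | any | 0 | no finite limit | no finite limit |
| Shear | 0.007 | 4 | 49 | $9.2\times10^{-11}$ | $7.0\times10^{-11}$ |
| Shear | 0.005 | 10 | 63 | $6.4\times10^{-11}$ | $4.9\times10^{-11}$ |
| Shear | 0.01 | 4 | 101 | $4.1\times10^{-11}$ | $2.9\times10^{-11}$ |
| Pulsation | 0.01 | 4 | 202 | $2.7\times10^{-11}$ | $1.7\times10^{-11}$ |
| Pulsation | 0.01 | 10 | 505 | $2.0\times10^{-11}$ | $1.0\times10^{-11}$ |

**Table I.** Smallest flat SGWB amplitude measured with a worst-case root-mean-square error of 20% between 1 and 5 mHz, at leading order in $u$ and $\epsilon$. The limit depends strongly on the flexing. Equation (30) has no solution for general noise when $\Lambda\lesssim27$, which corresponds to $\epsilon_{\rm eff}\lesssim0.005$ for four years.

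In the same band, Eq. (11) prevents a rigid constellation from establishing any amplitude below $4.8\times10^{-10}$, even with uncorrelated noise and unlimited data. The four-year limits for $\epsilon=0.01$ are 12 to 28 times lower, and they allow correlated noise.

These limits remain above the template-based value of Ref. [1], which applies only if its noise template is correct. They also refer to the total isotropic SGWB, whose astrophysical and cosmological parts must still be separated spectrally. Since $\overline{W_i}=0$ at leading order, $\hat S_h$ is uncorrelated with the time-averaged spectra at that order. It therefore provides an independent test of a template-based detection.

## V. Modifications of the LISA noise and of the sky

### A. Noise that varies with the orbit

Stationarity is the essential assumption, but only part of it is needed. On the reference orbits, the geometry and the weights have a period of six months. Since $\langle\hat S_h\rangle$ is linear in the noise matrices, it depends only on the noise folded over that period. An annual variation, or any odd harmonic of it, cancels exactly.

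A semiannual variation can imitate the signal. If the noise in channel $i$ is multiplied by $1+\mu\epsilon_i/\epsilon$, Eq. (21) acquires a bias $\mu\Omega_n/\epsilon$ for the shear and half of that for the pulsation. For the shear with $\epsilon=0.01$ and $\mu=10^{-3}$, the band-averaged bias is $2.7\times10^{-12}$. This one Fourier component of the noise must therefore be stable, or known, at about the $10^{-3}$ level. We have not shown that the instrument will meet this requirement.

Two physical effects violate stationarity in this way.

1. The received optical power scales as $L_a^{-2}$, so the shot-noise PSD scales as $L_a^2$. This adds a bias of magnitude at most $\Omega_{pos}$, whose band average is $1.3\times10^{-11}$. The effect is white and must be subtracted, using the measured power or data above the band. An accuracy of 5% leaves less than $7\times10^{-13}$.
2. A force fixed in the spacecraft frame has a projection on the sensitive axes that depends on the opening angle. On the shear orbit it can give a bias comparable to its own contribution to $\Omega_n$. The pulsating orbit avoids this effect because its angles are constant.

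### B. Galactic foreground

Like Ref. [1], Table I omits the Galactic foreground. Its large annual modulation [14] might appear to overwhelm a signature of order $\epsilon$. On the shear orbit, however, that modulation cancels at leading order.

Consider any stationary sky, observed in the long-wavelength limit by the undeformed triangle. Define $h_+$ and $h_\times$ with respect to two axes in the plane of the constellation that are fixed in the Clohessy–Wiltshire frame. Channel $a$ measures a multiple of $h_+\sin2\theta_a-h_\times\cos2\theta_a$. Its power therefore has the form
$$R_0(\phi)+\mathrm{Re}\left[R_4(\phi)\,e^{4\mathrm i\theta_a}\right].$$
The functions $R_0$ and $R_4$ are quartic in the two axes, which rotate once per year. They contain no harmonic of $\phi$ above the fourth. The leading weights satisfy
$$\sum_a\cos2\theta_a=0,\qquad\sum_a\cos2\theta_a\,e^{4\mathrm i\theta_a}=\tfrac32e^{6\mathrm i\phi},\tag{31}$$
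so both terms vanish in the annual average.

Corrections of relative order $\epsilon$ and $u^2$ survive. The foreground thus still contributes to $\hat S_h$, and it must be modeled. The pulsating orbit has no such cancellation, so there the semiannual modulation of the foreground must be modeled as well.

## VI. Conclusion

We have extended the LISA figure of merit for a SGWB from particular models of correlated noise to all stationary on-board noise. For a rigid constellation this worst case has no finite limit. With flexing arms, the estimator of Eq. (21) measures the SGWB without a template for the signal, the noise or the correlations. Its bias obeys the exact and measurable bound of Eq. (23). On the two reference orbits, its variance is the smallest possible at leading order.

For four years and 1% flexing, the 20% limit is $4.1\times10^{-11}$ on the shear orbit and $2.7\times10^{-11}$ on the pulsating orbit. The corresponding requirement on the instrument is the stability of one semiannual component of its noise. Correlations between different spacecraft are outside our analysis, and the estimator remains to be evaluated on numerical trajectories with a realistic foreground. Equation (25) shows that flexing, which orbit design normally seeks to limit, is also a resource for the SGWB search.

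## Data availability

No data were generated or analyzed in this study.
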